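\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\SAT}{\textsc{\#Sat}}
\newcommand{\BIS}{\textsc{\#BIS}}
\newcommand{\Net}{\textsc{\#Network}}
\newcommand{\Potts}{\textsc{Potts}}
\newcommand{\nHom}[1]{\textsc{\#HomsTo}(#1)}
\newcommand{\wHom}[1]{\textsc{\#WHomsTo}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\APred}{\leq_{\mathrm{AP}}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}
\newcommand{\ZIS}{Z_{\mathrm{IS}}}
\newcommand{\Zdis}{Z_{\mathrm{dis}}}
\newcommand{\Zord}{Z_{\mathrm{ord}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title[Counting tree homomorphisms]{A Short Proof of the Trichotomy for Approximately Counting Tree Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg and Jerrum determined, for each fixed tree $H$, how hard it is to approximate the weighted number of homomorphisms from an input graph to $H$. The problem is in FP for stars, equivalent to $\BIS$ for the other trees that avoid the seven-vertex tree $J_3$, and equivalent to $\SAT$ for all remaining trees. We give a short, self-contained proof of this trichotomy. Each non-trivial case comes down to one exact identity and one estimate. The reductions go directly to $\BIS$ and directly from $\SAT$, with no appeal to constraint satisfaction theorems or to the hardness of a cut problem. We also reprove their results on the unweighted problem, including the equivalence with the ferromagnetic Potts model, for which an elementary calculation replaces the analysis of the random cluster model.
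\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be simple graphs. A \emph{homomorphism} from $G$ to $H$ is a map $\sigma\colon V(G)\to V(H)$ that sends edges to edges. We call the vertices of $H$ \emph{colours} and write $\Hom(G,H)$ for the set of homomorphisms. Each fixed tree $H$ gives two computational problems.
\begin{description}
\item[Problem] $\nHom H$.
\item[Instance] A graph $G$.
\item[Output] The number $Z_H(G)=|\Hom(G,H)|$.
\end{description}
\smallskip
\begin{description}
\item[Problem] $\wHom H$.
\item[Instance] A graph $G$ and, for each $v\in V(G)$, a function $w_v\colon V(H)\to\mathbb Q_{\geq0}$, with values written in binary.
\item[Output] The sum $Z_H(G,w)=\sum_{\sigma\in\Hom(G,H)}\prod_{v}w_v(\sigma(v))$.
\end{description}

Their complexity is measured against $\BIS$, which asks for the number of independent sets in a bipartite graph, and $\SAT$, which asks for the number of satisfying assignments of a CNF formula. Let $J_q$ be the tree with centre $o$ and edges $oa_i$ and $a_ib_i$ for $i\in[q]=\{1,\dots,q\}$. The main classification of Goldberg and Jerrum~\cite{GJ} is the following.

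\begin{theorem}\label{thm:main}
Let $H$ be a tree.
\begin{enumerate}
\item If $H$ is a star, then $\wHom H$ is in $\mathrm{FP}$.
\item If $H$ is not a star and has no induced $J_3$, then $\wHom H\APeq\BIS$.
\item If $H$ has an induced $J_3$, then $\wHom H\APeq\SAT$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof, which occupies Section~\ref{sec:weighted}. In case~(2), we order the colours so that a single rule expresses adjacency as a set of implications. Implications add in series and multiply in parallel, so they can also express every integer weight, including zero. In case~(3), subdividing a properly $3$-coloured graph turns its weighted independent sets into weighted homomorphisms, with no error term, and a CNF formula can be written directly as such a graph. The only outside result used is the parsimonious form of Cook's theorem, for the routine reduction to $\SAT$.

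Goldberg and Jerrum also proved three results about the unweighted problem. First, $\nHom{J_q}$ is equivalent to the ferromagnetic $q$-state Potts model for $q\geq3$. Second, case~(2) holds without weights. Third, $\nHom{J_3^*}$ is $\SAT$-hard for a certain tree $J_3^*$. We prove these as Theorems~\ref{thm:potts}, \ref{thm:unweighted} and~\ref{thm:hard}. The proof of Theorem~\ref{thm:main} does not depend on them. We do not revisit the applications in~\cite{GJ} to bipartite colourings and linear codes.

\subsection{Previous Work}

The proof of case~(2) in~\cite{GJ} constructs a convex ordering recursively and encodes it by four families of implications. It introduces weights by telescoping products, treating zeros separately, and removes them with a gadget adapted from Bulatov et al.~\cite{LSM}. It then applies the Boolean trichotomy of~\cite{DGJ}. The proof of case~(3) rests on the NP-hardness of three-terminal cut~\cite{Dahlhaus} and on the passage from NP-hardness to $\SAT$-hardness in~\cite{DGGJ}.

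More general classifications are known. Chen et al.~\cite{Chen} treat conservative weighted constraint problems using universal algebra. Galanis, Goldberg and Jerrum~\cite{List} give an elementary treatment of list homomorphisms, where all weights are $0$ or $1$. Their hardness proof builds an antiferromagnetic Ising interaction from path gadgets, and so rests on the hardness of maximum cut. Focke, Goldberg and \v Zivn\'y~\cite{FGZ} classify retractions to trees.

Our constructions are closest to those of Gutin, Hell, Rafiey and Yeo~\cite{GHRY} for minimum cost homomorphisms. Their algorithm represents each input vertex by a directed path, as we do in Lemma~\ref{lem:tonet}, and Lemma~\ref{lem:subdivide} is a counting version of their Lemma~3.3. Lemma~\ref{lem:blowup} is the reduction from downsets to $\BIS$ of Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}. The series and parallel rules are folklore, and Lemma~\ref{lem:formula} is a variant of the textbook reduction from satisfiability to independent set. What we add is a way of combining these ideas that handles weights exactly and removes the intermediate theorems. Sources for the unweighted results are given in Sections~\ref{sec:potts} and~\ref{sec:hard}.

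\section{Preliminaries}\label{sec:prelim}

We write $e^{\pm\eps}$ for a factor between $e^{-\eps}$ and $e^{\eps}$. A \emph{randomised approximation scheme} for $f$ takes an instance $x$ and a tolerance $\eps\in(0,1)$, and returns $e^{\pm\eps}f(x)$ with probability at least $3/4$. An \emph{AP-reduction} from $f$ to $g$ is such a scheme that runs in time polynomial in $|x|$ and $1/\eps$ and may call a scheme for $g$ with inverse-polynomial tolerance~\cite{DGGJ}. We then write $f\APred g$, and $\APeq$ denotes reducibility in both directions. Taking medians makes the failure probability of each call negligible. So we can approximate a sum or product of polynomially many non-negative quantities by approximating each of them.

Small additive errors are harmless, as noted in~\cite{DGGJ}.

\begin{observation}\label{obs:round}
Suppose that $N\geq0$ is an integer and $N\leq Y\leq N+\eps/4$. Given $z=e^{\pm\eps/2}Y$, return $0$ if $z<1/2$, and $z$ otherwise. The result is $e^{\pm\eps}N$.
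\end{observation}

Indeed, $N=0$ gives $z\leq e^{1/2}/4<1/2$, while $N\geq1$ gives $1/2<e^{-\eps/2}N\leq z\leq e^{\eps}N$.

Fix a bipartition $(U,U')$ of $H$. The sum $Z_H(G,w)$ is multiplicative over the components of $G$ and vanishes unless $G$ is bipartite. If $G$ is connected with bipartition $(V,V')$, call a map \emph{oriented} if it sends $V$ into $U$ and $V'$ into $U'$. Every homomorphism is oriented for exactly one of the two ways of naming the sides of $G$. For upper bounds it therefore suffices to sum over oriented homomorphisms.

By clearing denominators we may also assume that the weights are integers. Then $Z_H(G,w)$ is a $\#\mathrm P$ function, so Cook's theorem gives $\wHom H\APred\SAT$ for every $H$.

\section{The weighted problem}\label{sec:weighted}

\subsection{Stars}

If $H$ is a star, every oriented map is a homomorphism. The total weight of these maps is
\[
\prod_{v\in V}\sum_{c\in U}w_v(c)\cdot\prod_{v\in V'}\sum_{c\in U'}w_v(c),
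\]
which proves case~(1) of Theorem~\ref{thm:main}.

\subsection{Trees of intermediate complexity}

A \emph{network} is a digraph with two distinct terminals $s$ and $t$. A labelling $\tau$ of its nodes by $0$ and $1$ is \emph{monotone} if $\tau(x)\leq\tau(y)$ for every arc $x\to y$. The \emph{value} of the network is the number of monotone labellings with $\tau(s)=0$ and $\tau(t)=1$.
\begin{description}
\item[Problem] $\Net$.
\item[Instance] A network.
\item[Output] Its value.
\end{description}

\begin{lemma}\label{lem:blowup}
$\Net\APred\BIS$.
\end{lemma}

\begin{proof}
Let the network have $n$ nodes and value $N$. Replace each node $x$ by two sets $L_x$ and $R_x$ of $k$ vertices. Join $L_x$ completely to $R_y$ whenever $x=y$ or $x\to y$ is an arc, and then delete $L_s$ and $R_t$.

An independent set of this bipartite graph defines a partial labelling: $x$ gets label $1$ if the set meets $L_x$, and label $0$ if it meets $R_x$. The total labellings that arise are exactly the $N$ being counted, and each arises $(2^k-1)^n$ times. Each of the at most $3^n$ other partial labellings arises at most $(2^k-1)^{n-1}$ times. So the number of independent sets, divided by $(2^k-1)^n$, lies between $N$ and $N+3^n/(2^k-1)$. Observation~\ref{obs:round} applies with $k=O(n+\log(1/\eps))$.
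\end{proof}

Call a network a \emph{link} if every node lies on a directed walk from $s$ to $t$. A monotone labelling of a link is constant unless $\tau(s)=0$ and $\tau(t)=1$. Hence values add when links are joined in series, and they multiply when links are joined in parallel. A directed $2$-cycle, a single arc and a two-arc path are links of values $0$, $1$ and $2$. By doubling and adding one, we obtain from the binary expansion of any integer $a\geq0$ a link of value $a$ and size $O(\log(a+2))$.

\begin{lemma}\label{lem:tonet}
If the tree $H$ is not a star and has no induced $J_3$, then $\wHom H\APred\Net$.
\end{lemma}

\begin{proof}
The non-leaves of $H$ form a subtree. This is a path $p_1\dots p_k$, since a vertex with three non-leaf neighbours is the centre of an induced $J_3$. Order the colours as follows: the leaves adjacent to $p_1$, then $p_1$, then the leaves adjacent to $p_2$, then $p_2$, and so on. Each colour except the last has exactly one later neighbour, namely the first later colour on the opposite side of the bipartition. Thus, for colours $c<c'$ on opposite sides,
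\begin{equation}\label{eq:order}
cc'\notin E(H)\iff c<d<c'\text{ for some $d$ on the same side as $c'$.}
\end{equation}

For each vertex $v$ of $G$, the colours \emph{available} to $v$ are those in $U$ if $v\in V$, and those in $U'$ if $v\in V'$. Take a link of value $w_v(c)$ for each available $c$, and join these links in series in increasing order of $c$. Write $(v,c)$ for the node at which the link for $c$ ends. Join all the resulting chains in parallel between $s$ and $t$.

A monotone labelling $\tau$ with $\tau(s)=0$ and $\tau(t)=1$ changes from $0$ to $1$ in exactly one link of each chain. Let $\sigma(v)$ be the colour of that link in the chain of $v$. Each oriented map $\sigma$ arises from exactly $\prod_v w_v(\sigma(v))$ labellings, and $\tau(v,c)=1$ if and only if $\sigma(v)\leq c$.

Now add an arc
\[
(u,c)\to(v,d)\qquad\text{whenever $u$ and $v$ are adjacent in $G$ and $c<d$,}
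\]
with $c$ available to $u$ and $d$ available to $v$. This arc is violated exactly when $\sigma(u)\leq c<d<\sigma(v)$. By~\eqref{eq:order}, some new arc is violated if and only if $\sigma$ sends some edge to a non-edge. So the value of the network is the total weight of the oriented homomorphisms.
\end{proof}

For the other direction, a tree that is not a star contains an induced path $c_1c_2c_3c_4$. Given a bipartite graph with sides $V$ and $V'$, let $w_v$ be the indicator of $\{c_1,c_3\}$ for $v\in V$ and of $\{c_2,c_4\}$ for $v\in V'$. The only constraint is that the vertices coloured $c_1$ or $c_4$ be independent. Hence $\BIS\APred\wHom H$. With Lemmas~\ref{lem:blowup} and~\ref{lem:tonet}, this proves case~(2).

\subsection{Trees containing $J_3$}

For a graph $F$ with vertex activities $\lambda_v\geq0$, let $\ZIS(F,\lambda)=\sum_I\prod_{v\in I}\lambda_v$, where $I$ ranges over the independent sets of $F$.

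\begin{lemma}\label{lem:subdivide}
Suppose that $H$ has an induced $J_3$ and that $\chi\colon V(F)\to[3]$ is a proper colouring of $F$. Obtain $G$ from $F$ by inserting a midpoint into every edge. Give each midpoint weight $1$ on $a_1$, $a_2$ and $a_3$. Give each $v\in V(F)$ weight $1$ on $o$ and weight $3^{\deg v}\lambda_v$ on $b_{\chi(v)}$. Let all other weights be $0$. Then
\[
Z_H(G,w)=3^{|E(F)|}\,\ZIS(F,\lambda).
\]
\end{lemma}

\begin{proof}
Colour $V(F)$ first, and let $I$ be the set of vertices not coloured $o$. The midpoint of an edge has three possible colours if neither end is in $I$, and one if exactly one end is in $I$. It has none if both ends are in $I$, since the ends then have distinct colours $b_i$ and $b_j$. So only independent sets contribute, and an independent set $I$ contributes
\[
3^{|E(F)|-\sum_{v\in I}\deg v}\prod_{v\in I}3^{\deg v}\lambda_v=3^{|E(F)|}\prod_{v\in I}\lambda_v.\qedhere
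\]
\end{proof}

Let $\varphi$ be a CNF formula with $n$ variables, $m$ clauses and $L$ occurrences of literals. Define a graph $F_\varphi$ as follows. Start with the $2n$ literals, joining each to its negation. For each clause $\ell_1\vee\dots\vee\ell_k$ and each $j\in[k]$, add a \emph{witness} adjacent to $\ell_1,\dots,\ell_{j-1}$ and $\neg\ell_j$. The positive literals, the negative literals and the $L$ witnesses are the classes of a proper $3$-colouring.

\begin{lemma}\label{lem:formula}
Let $K\geq1$ and $\Lambda\geq K^{L+1}$. Give the witnesses activity $K-1$ and the literals activity $\Lambda$. If $\varphi$ has $N$ satisfying assignments, then
\[
N\leq\frac{\ZIS(F_\varphi,\lambda)}{\Lambda^nK^m}\leq N+\frac{3^n}{K}.
\]
\end{lemma}

\begin{proof}
Summing over the witnesses gives $\ZIS(F_\varphi,\lambda)=\sum_\rho\Lambda^{|\rho|}K^{f(\rho)}$. Here $\rho$ ranges over the $3^n$ consistent sets of literals, and $f(\rho)$ counts the witnesses with no neighbour in $\rho$.

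If $|\rho|=n$, then $\rho$ is a truth assignment, and the $j$th witness of a clause is counted exactly when $\ell_j$ is the first true literal of that clause. So $f(\rho)$ is the number of satisfied clauses. The term is therefore $\Lambda^nK^m$ if $\rho$ satisfies $\varphi$, and at most $\Lambda^nK^{m-1}$ otherwise. If $|\rho|<n$, the term is at most $\Lambda^{n-1}K^L\leq\Lambda^nK^{m-1}$.
\end{proof}

Take $K=\lceil4\cdot3^n/\eps\rceil$ and $\Lambda=K^{L+1}$, which have polynomially many bits. Lemmas~\ref{lem:subdivide} and~\ref{lem:formula} and Observation~\ref{obs:round} give $\SAT\APred\wHom H$. The reverse reduction was noted in Section~\ref{sec:prelim}. This proves case~(3) and completes the proof of Theorem~\ref{thm:main}.

\section{Homomorphisms to $J_q$ and the ferromagnetic Potts model}\label{sec:potts}

Without weights, we need another way to force colours. The following device is the one used in~\cite{GJ}. Let $W_\ell(c)$ be the number of $\ell$-edge walks in $H$ that start at $c$.

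\begin{lemma}\label{lem:pin}
Fix $H$ and positive integers $\ell_1,\dots,\ell_j$ and $M$. Given $G$ and vertices $v_1,\dots,v_j$, not necessarily distinct, put $\mu(\sigma)=\prod_iW_{\ell_i}(\sigma(v_i))$. If $\mu\leq M$ on $\Hom(G,H)$, then approximating the number $N$ of homomorphisms with $\mu(\sigma)=M$ is AP-reducible to $\nHom H$.
\end{lemma}

\begin{proof}
For each $i$, attach $r$ pendant paths of length $\ell_i$ to $v_i$. The new graph has $\sum_\sigma\mu(\sigma)^r$ homomorphisms to $H$. Divided by $M^r$, this lies between $N$ and $N+|V(H)|^{|V(G)|}(1-1/M)^r$. Apply Observation~\ref{obs:round} with $r=O(|V(G)|+\log(1/\eps))$.
\end{proof}

Fix an integer $q\geq3$ and a real $\gamma>0$ that is \emph{efficiently approximable}, meaning that a randomised algorithm finds $e^{\pm\eps}\gamma$ in time polynomial in $1/\eps$. If each edge $uv$ of a graph has a \emph{coupling} $\theta_{uv}\geq0$, the partition function of the graph is
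\[
\sum_{\sigma\colon V(G)\to[q]}\exp\Bigl(\sum_{uv\in E(G)}\theta_{uv}\,\mathbf 1[\sigma(u)=\sigma(v)]\Bigr).
\]
\begin{description}
\item[Problem] $\Potts(q,\gamma)$.
\item[Instance] A graph $G$.
\item[Output] Its partition function when every coupling is $\ln(1+\gamma)$.
\end{description}

We first record the standard fact that the strength of the couplings does not matter.

\begin{lemma}\label{lem:couplings}
Approximating the partition function of a graph with rational couplings, bounded by a fixed constant, is AP-reducible to $\Potts(q,\gamma)$.
\end{lemma}

\begin{proof}
The matrix of one edge is $\mathbf{11}^{\mathsf T}+\gamma I$. Its $\ell$th power is $C_\ell\mathbf{11}^{\mathsf T}+\gamma^\ell I$, where $C_\ell=((q+\gamma)^\ell-\gamma^\ell)/q$. So an $\ell$-edge path acts as $C_\ell$ times an edge with coupling
\[
\eta_\ell=\ln(1+\gamma^\ell/C_\ell)=\Theta\bigl((\gamma/(q+\gamma))^\ell\bigr).
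\]
Given $\delta>0$, choose $\ell\geq2$ with $\eta_\ell\leq\delta$ and $\eta_\ell=\Omega(\delta)$. Couplings add in parallel, so $O(1/\delta)$ such paths reproduce any given coupling to within $\delta$. Replacing every edge in this way multiplies the partition function by $e^{\pm\delta|E(G)|}$ and a known power of $C_\ell$. Take $\delta=\eps/(3|E(G)|)$. These computations need $\gamma$ only to inverse-polynomial accuracy.
\end{proof}

The main task is to simulate a hyperedge. For this step,~\cite{GJ} invokes the clique gadget of~\cite{FerroPotts}, whose analysis goes through the random cluster model and also covers non-integer $q$. We use the same gadget, but since $q$ is an integer we can simply sum over colour frequencies. Blanca, Chen, \v Stefankovi\v c and Vigoda~\cite{BCSV} balance the phases of a clique in a similar way, for a different purpose.

For a probability vector $\alpha$ on $[q]$, put
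\[
D(\alpha)=\sum_i\alpha_i\ln(q\alpha_i),\qquad Q(\alpha)=\sum_i(\alpha_i-1/q)^2,
\]
and let $g(\alpha)\geq0$ be the gap between its two largest coordinates. The next lemma is a weak form of the classical first-order transition in the mean-field model~\cite{EW}.

\begin{lemma}\label{lem:transition}
There are rationals $\beta_0,\kappa>0$ and a vector $\alpha^*$ such that $D(\alpha^*)<\beta_0Q(\alpha^*)$, while $D(\alpha)\geq(\beta_0+\kappa)Q(\alpha)$ whenever $g(\alpha)\leq\kappa$.
\end{lemma}

\begin{proof}
With $x_i=\alpha_i-1/q$, Taylor expansion gives $D=\frac q2Q-\frac{q^2}6\sum_ix_i^3+O(Q^2)$. So $D/Q$ extends continuously to the uniform vector, with value $q/2$. Since $q\geq3$, it is smaller when $x$ is a small positive multiple of $(q-1,-1,\dots,-1)$. Its minimum $\beta_c$ is therefore attained only at non-uniform vectors.

Let $\alpha^*$ be any minimiser. It also minimises $D-\beta_cQ$, with value $0$. Up to a constant, this function is $\sum_i\psi(\alpha_i)$, where $\psi(y)=y\ln y-\beta_cy^2$. Suppose that the largest coordinate $y$ of $\alpha^*$ occurs twice. Moving mass between these two coordinates shows that $\psi''(y)\geq0$. As $\psi''$ is strictly decreasing, $\psi$ is strictly convex on $[0,y]$. By Jensen's inequality, $D-\beta_cQ$ is then larger at $\alpha^*$ than at the uniform vector, where it is $0$. This is a contradiction.

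Thus $D/Q>\beta_c$ wherever $g=0$. By compactness, there is a rational $\kappa>0$ with $D/Q\geq\beta_c+2\kappa$ wherever $g\leq\kappa$. Take any rational $\beta_0\in(\beta_c,\beta_c+\kappa)$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Given $t\geq1$ and $\delta\in(0,1)$, we can construct in time polynomial in $t/\delta$ a number $C$ and a graph with couplings in $[0,1]$ and $t$ pairwise non-adjacent terminals, with the following property. For each colouring $\sigma\in[q]^t$ of the terminals, its extensions have total weight $e^{\pm\delta}C\,(1+\mathbf 1[\sigma\text{ is constant}])$.
\end{lemma}

\begin{proof}
Let $n\geq t^{24}$ be a large fourth power divisible by $q$. Take an $n$-clique with couplings $2\beta/n$, where $\beta\in[0,\beta_0]$ is chosen below. Join each terminal to each clique vertex with coupling $n^{-3/4}$. Group the colourings of the clique by their frequency vector $\alpha$. Up to an explicit factor independent of $\sigma$, the total weight is
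\begin{equation}\label{eq:gadget}
\sum_\alpha p(\alpha)\,e^{\beta nQ(\alpha)}\exp\Bigl(n^{1/4}\sum_{j=1}^t(\alpha_{\sigma_j}-1/q)\Bigr),
\end{equation}
where $p(\alpha)$ is the probability that a uniformly random colouring has frequencies $\alpha$. There are at most $(n+1)^q$ terms, and the standard multinomial estimate~\cite[Chapter~11]{CT} says that
\[
(n+1)^{-q}e^{-nD(\alpha)}\leq p(\alpha)\leq e^{-nD(\alpha)}.
\]
The last factor in~\eqref{eq:gadget} is always $\exp(\pm n^{7/24})$. We split the sum into three parts, which are disjoint for large $n$. Implied constants depend only on $q$.
\begin{itemize}
\item \emph{Disordered terms: $Q(\alpha)\leq n^{-2/3}$.} Let $\Zdis$ be the sum of $p(\alpha)e^{\beta nQ(\alpha)}$ over these $\alpha$. Then $(n+1)^{-q}\leq\Zdis\leq\exp(\beta_0n^{1/3})$. Since $|\alpha_i-1/q|\leq n^{-1/3}$, these terms contribute $\exp(\pm n^{-1/24})\Zdis$ for every $\sigma$.
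\item \emph{Ordered terms: $g(\alpha)>\kappa$.} By symmetry, they contribute the same amount $\Zord$ for each of the $q$ constant colourings. If $\sigma$ is not constant, then $\sum_j\alpha_{\sigma_j}\leq t\max_i\alpha_i-\kappa$, so they contribute at most $q\exp(-\kappa n^{1/4})\Zord$.
\item \emph{Other terms.} By Lemma~\ref{lem:transition}, each is at most $\exp(-\kappa n^{1/3}+n^{7/24})$. Together they contribute at most $\exp(-\Omega(n^{1/3}))\Zdis$.
\end{itemize}

It remains to balance $\Zord$ against $\Zdis$. At $\beta=0$ we have $\Zord\leq e^{-\Omega(n)}<\Zdis$, because $D$ is bounded away from $0$ where $g\geq\kappa$. Lemma~\ref{lem:transition} forces $g(\alpha^*)>\kappa$, so at $\beta=\beta_0$ a term with $\alpha$ nearest to $\alpha^*$ gives $\Zord\geq e^{\Omega(n)}>\Zdis$. Since $0\leq Q\leq1$, the function $\ln(\Zord/\Zdis)$ is $n$-Lipschitz in $\beta$. Both sums are explicit and have polynomially many terms. So by trying the multiples of $\beta_0/n^2$ we find $\beta$ with $\Zord=(1+O(1/n))\Zdis$.

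For this $\beta$, the sum~\eqref{eq:gadget} is $(1+O(n^{-1/24}))\,\Zdis\,(1+\mathbf 1[\sigma\text{ is constant}])$. It suffices to take $n$ polynomially large in $t/\delta$.
\end{proof}

\begin{theorem}\label{thm:potts}
For every integer $q\geq3$ and every efficiently approximable $\gamma>0$, we have $\Potts(q,\gamma)\APeq\nHom{J_q}$.
\end{theorem}

\begin{proof}
Let $G$ be bipartite with sides $V$ and $V'$ and no isolated vertex in $V'$. Colour $V$ from $\{a_1,\dots,a_q\}$. A vertex $u\in V'$ can always take the colour $o$, and it has one further option exactly when its neighbourhood $\Gamma(u)$ is monochromatic. So, as in~\cite{GJ}, the number of homomorphisms that send $V$ into $\{a_1,\dots,a_q\}$ is
\begin{equation}\label{eq:hyper}
\sum_{\sigma\colon V\to[q]}\ \prod_{u\in V'}\bigl(1+\mathbf 1[\sigma\text{ is constant on }\Gamma(u)]\bigr).
\end{equation}
Replace each $u\in V'$ by the gadget of Lemma~\ref{lem:gadget}, with terminals $\Gamma(u)$ and $\delta=\eps/(2|V'|)$, and apply Lemma~\ref{lem:couplings}. This approximates the number of oriented homomorphisms, so $\nHom{J_q}\APred\Potts(q,\gamma)$.

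Conversely, approximating $\ln(1+\gamma)$ by a rational and applying Lemma~\ref{lem:couplings} gives $\Potts(q,\gamma)\APred\Potts(q,1)$. Given an instance of $\Potts(q,1)$, insert a midpoint into every edge and add a vertex $p$ adjacent to all the original vertices. By~\eqref{eq:hyper}, the partition function is the number of homomorphisms with $\sigma(p)=o$. Since $o$ is the unique colour that maximises $W_1$, Lemma~\ref{lem:pin} applies.
\end{proof}

\section{Hardness of the unweighted problem}\label{sec:hard}

The lower bound in the next theorem is due to Kelk~\cite{Kelk}, and~\cite{GJ} gives a sketch of it. We begin as that sketch does, and finish with Diophantine approximation, which Galanis, Goldberg and Jerrum~\cite{BIShard} used to prove $\BIS$-hardness for general targets. To replace a vertex by $k$ \emph{twins} is to replace it by $k$ non-adjacent copies with the same neighbours.

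\begin{theorem}\label{thm:unweighted}
If the tree $H$ is not a star, then $\BIS\APred\nHom H$. If it also has no induced $J_3$, then $\nHom H\APeq\BIS$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:main}. Let $\Delta$ be the maximum degree of $H$, and let $\Delta'$ be the largest degree of a neighbour of a vertex of degree $\Delta$. Both are at least $2$.

Given a bipartite graph $B$ with sides $V$ and $V'$, add an edge $pp'$, and join $p$ to all of $V$ and $p'$ to all of $V'$. Fix $j$ with $\Delta^j>\Delta(\Delta-1)^j$. Then $W_1(\sigma(p))^jW_1(\sigma(p'))$ is largest exactly when the colours $c=\sigma(p)$ and $c'=\sigma(p')$ have degrees $\Delta$ and $\Delta'$. As $H$ is a tree, a neighbour of $c$ and a neighbour of $c'$ are adjacent if and only if the first is $c'$ or the second is $c$. So each such pair $(c,c')$ has
\[
Y(B)=\sum_{I\text{ independent in }B}(\Delta-1)^{|I\cap V|}(\Delta'-1)^{|I\cap V'|}
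\]
extensions. By Lemma~\ref{lem:pin}, we can approximate $Y(B)$.

Now let $G$ be an $n$-vertex instance of $\BIS$. Give each vertex a new pendant neighbour. Form $B$ by replacing each vertex on the first side by $k$ twins and each vertex on the second side by $k'$ twins. Put $A=\Delta^k$ and $A'=(\Delta')^{k'}$. Group the terms of $Y(B)$ by the set of vertices of $G$ that have a twin in $I$, which is an independent set of $G$. A vertex of $G$ on the first side, together with its pendant, contributes a factor $A-1$ if it belongs to this set and $A'$ otherwise. On the second side the factors are $A'-1$ and $A$.

By Dirichlet's approximation theorem, for every $\eta\in(0,1)$ there are positive integers $k,k'=O(1/\eta)$ with $|k\ln\Delta-k'\ln\Delta'|\leq\eta$. Take $\eta=\eps/(4nr)$, where $r=\lceil\log_2(8n/\eps)\rceil$, and multiply both integers by $r$. Then $A,A'\geq8n/\eps$ and $A'=e^{\pm\eps/(4n)}A$, so all four factors are $e^{\pm\eps/(2n)}A$. Suitable integers can be found by exhaustive search, and $Y(B)/A^n$ is $e^{\pm\eps/2}$ times the number of independent sets of $G$.
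\end{proof}

The tree $J_3^*$ of~\cite{GJ} is obtained by rooting $J_3$ at $o$ and extending it as follows. Give $b_1$ five children. Give $b_2$ four children, each with three children. Give $b_3$ three children, each with three children, each of which has two children. We keep the walk counts of~\cite{GJ}, but use Lemma~\ref{lem:formula} in place of three-terminal cuts.

\begin{theorem}\label{thm:hard}
$\SAT\APred\nHom{J_3^*}$.
\end{theorem}

\begin{proof}
The table lists the vertices of each branch by depth. Its first row gives the degrees, and each later entry is the sum of the previous row over the neighbours.
\[
\begin{array}{c|c|ccc|cccc|ccccc}
 &o&a_1&b_1& &a_2&b_2& & &a_3&b_3& & & \\ \hline
W_1&3&2&\mathbf{6}&1&2&5&4&1&2&4&4&3&1\\
W_2&6&9&7&6&8&\mathbf{18}&8&4&7&14&13&6&3\\
W_3&24&13&39&7&24&40&30&8&20&\mathbf{46}&32&19&6
\end{array}
\]
Thus $b_i$ is the unique maximiser of $W_i$. By Lemma~\ref{lem:pin}, applied to the three leaves of a copy of $J_3$ in the instance, we can approximate the number of homomorphisms that map this copy identically.

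Let $F=F_\varphi$, with its $3$-colouring $\chi$ and maximum degree $d$. Insert a midpoint into every edge, and attach $d-\deg v$ pendant vertices to each $v\in V(F)$. Call all these new vertices \emph{connectors}, and let $R$ be their number. Replace each $v\in V(F)$ by $k_v$ twins. Finally add a copy of $J_3$, joining its centre to every connector and its vertex $a_{\chi(v)}$ to every twin of $v$.

When the copy is mapped identically, connectors take colours in $\{a_1,a_2,a_3\}$, and twins of $v$ take colours in $\{o,b_{\chi(v)}\}$. Let $I$ be the set of $v$ with a twin not coloured $o$. As in Lemma~\ref{lem:subdivide}, $I$ must be independent, and it then determines the colours of exactly $d|I|$ connectors. So the number of these homomorphisms is
\[
3^R\,\ZIS(F,\lambda),\qquad\text{where }\lambda_v=(2^{k_v}-1)/3^d.
\]
Choose a common $k_v$ for the witnesses so that $K=1+\lambda_v\geq4\cdot3^n/\eps$, and then a common $k_v$ for the literals so that $\Lambda=\lambda_v\geq K^{L+1}$. Polynomially many twins suffice. Lemma~\ref{lem:formula} and Observation~\ref{obs:round} complete the reduction.
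\end{proof}

\begin{thebibliography}{99}

\bibitem{BCSV} A.~Blanca, Z.~Chen, D.~\v Stefankovi\v c and E.~Vigoda. Hardness of identity testing for restricted Boltzmann machines and Potts models. arXiv:2004.10805.

\bibitem{LSM} A.~Bulatov, M.~Dyer, L.~A. Goldberg, M.~Jerrum and C.~McQuillan. The expressibility of functions on the Boolean domain, with applications to counting CSPs. \emph{J. ACM} 60(5), 2013.

\bibitem{Chen} X.~Chen, M.~Dyer, L.~A. Goldberg, M.~Jerrum, P.~Lu, C.~McQuillan and D.~Richerby. The complexity of approximating conservative counting CSPs. arXiv:1208.1783.

\bibitem{CT} T.~Cover and J.~Thomas. \emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem{Dahlhaus} E.~Dahlhaus, D.~Johnson, C.~Papadimitriou, P.~Seymour and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23:864--894, 1994.

\bibitem{DGGJ} M.~Dyer, L.~A. Goldberg, C.~Greenhill and M.~Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38:471--500, 2004.

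\bibitem{DGJ} M.~Dyer, L.~A. Goldberg and M.~Jerrum. An approximation trichotomy for Boolean \#CSP. arXiv:0710.4272.

\bibitem{EW} R.~Ellis and K.~Wang. Limit theorems for the empirical vector of the Curie--Weiss--Potts model. \emph{Stochastic Process. Appl.} 35:59--79, 1990.

\bibitem{FGZ} J.~Focke, L.~A. Goldberg and S.~\v Zivn\'y. The complexity of approximately counting retractions. arXiv:1807.00590.

\bibitem{BIShard} A.~Galanis, L.~A. Goldberg and M.~Jerrum. Approximately counting $H$-colorings is \#BIS-hard. \emph{SIAM J. Comput.} 45:680--711, 2016.

\bibitem{List} A.~Galanis, L.~A. Goldberg and M.~Jerrum. A complexity trichotomy for approximately counting list $H$-colourings. arXiv:1602.03985.

\bibitem{FerroPotts} L.~A. Goldberg and M.~Jerrum. Approximating the partition function of the ferromagnetic Potts model. \emph{J. ACM} 59(5), 2012. arXiv:1002.0986.

\bibitem{GJ} L.~A. Goldberg and M.~Jerrum. The complexity of approximately counting tree homomorphisms. arXiv:1305.6306.

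\bibitem{GHRY} G.~Gutin, P.~Hell, A.~Rafiey and A.~Yeo. Minimum cost homomorphisms to proper interval graphs and bigraphs. arXiv:cs/0602038.

\bibitem{Kelk} S.~Kelk. \emph{On the relative complexity of approximately counting $H$-colourings}. PhD thesis, University of Warwick.

\end{thebibliography}

\end{document}
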